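\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Idl}{Idl}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathsf Q}
\newcommand{\up}{\forall^{\uparrow}}
\newcommand{\dn}{\forall^{\downarrow}}

\title{Constructive Completeness without Good Branches,\\ and a Dichotomy for Lattice-Based Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Sahlqvist-type completeness theorem for logics of lattice expansions which places no condition on the nesting of boxes, diamonds, meets and joins. In every signature of intuitionistic type, all logics axiomatized by \emph{acyclic} inequalities are strongly complete with respect to complete lattice expansions. This class contains the inductive inequalities of order type $(1,\ldots,1)$ and every inequality built from monotone connectives, including the non-canonical McKinsey and modular laws. We then classify the signatures in which completeness needs no restriction on the axioms: they are those whose connectives are all monotone and do not include both a polyadic operator and a polyadic dual operator. In every other signature, frame consequence is $\Pi^1_1$-hard. Likewise, adding residuals is conservative over every logic in a normal signature exactly when all its connectives are monotone. The positive results hold in a constructive meta-theory.
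\end{abstract}

\section{Introduction}

Sahlqvist's theorem and its descendants reduce a completeness proof to an inspection of the shape of the axioms. For logics of lattice expansions (LE-logics), Conradie and Palmigiano \cite{CP19,CP20} showed that all \emph{inductive} inequalities are preserved by canonical extensions, and that this does not depend on the axiom of choice. Their theorem extends the constructive results of Ghilardi and Meloni \cite{GM}. Canonicity has two main uses in this theory. It gives completeness with respect to complete lattice expansions, and hence with respect to polarity-based frames \cite{CPRW,CPT}. It also shows that adding residuals to a logic is conservative, which is needed for the display calculi of \cite{GMPTZ}.

The definition of an inductive inequality has three ingredients: an order type, a dependency order on the variables, and the requirement that critical branches be \emph{good}. The last one descends from Sahlqvist's ban on diamonds and joins under boxes in an antecedent. Canonicity fails without it, as the McKinsey inequality $\Box\Diamond p\le\Diamond\Box p$ \cite{Go} and the modular law \cite{Ha} show. This leaves open whether the two \emph{uses} of canonicity need it. Over classical logic some restriction is unavoidable, because frame consequence is not recursively axiomatizable \cite{Th} and adding residuals need not be conservative \cite{HL}.

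We show that good branches can be dispensed with in a large family of signatures, which we call \emph{left-sided}. It includes the signatures of lattice-based modal logic, intuitionistic modal logic and the full Lambek calculus. Within the antecedents of an axiom, only the order type and the dependency order matter. The resulting \emph{acyclic} inequalities always axiomatize strongly complete logics (Theorem \ref{thm:acyclic}). For arbitrary normal signatures, we show that adding residuals is conservative as soon as each variable occurs with one and the same polarity on both sides of each axiom (Theorem \ref{thm:polar}).

We then determine exactly where restrictions on axioms are needed. Call a signature \emph{tame} if all its connectives are monotone and it does not contain both an operator and a dual operator of arity at least two. In a tame signature every logic is strongly complete. In every other signature there is a finitely axiomatized incomplete logic, and frame consequence is $\Pi^1_1$-hard (Theorem \ref{thm:main}). A single negation-like connective is enough for this, and so are one binary operator and one binary dual operator. For conservativity the boundary lies elsewhere: it holds for all logics exactly when all connectives are monotone (Theorem \ref{thm:cons}).

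The lattice completion we use, by ideals of filters, is known. Pitts \cite{Pi} used it for distributive lattices and Heyting algebras, and Gehrke and Priestley \cite{GP} studied it in general. That ideal and filter completions preserve lattice identities is classical \cite{BH}. The closest earlier result is due to Bezhanishvili, Dmitrieva, de Groot and Moraschini \cite{BDGM}. They proved that every weak positive modal logic is preserved by this completion, which they call the $\Pi_1$-completion, and is therefore complete for their semilattice-based frames. The positive half of our dichotomy is essentially their argument, together with the observation that in a tame signature all the extended operations are complete. That argument rests on the monotonicity of all connectives, and a different one is needed once implications or negations occur. The word ``acyclic'' is borrowed from Ciabattoni, Galatos and Terui \cite{CGT}, who impose a similar condition on structural rules to obtain preservation under MacNeille completions. Our negative results use an idea of van Benthem \cite{vB,HL} and simulations in the spirit of Thomason's.

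\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:classes} defines the two classes of inequalities. Section \ref{sec:pi} extends operations to ideals of filters, and Section \ref{sec:pres} shows that acyclic inequalities are preserved. Section \ref{sec:polar} treats residuals. Section \ref{sec:dich} proves the classification theorems, using a simulation constructed in Appendix \ref{app}. Section \ref{sec:concl} discusses the scope of the results.

\section{Preliminaries}\label{sec:prelim}

Sections \ref{sec:prelim}--\ref{sec:polar} use neither choice nor excluded middle. All lattices are bounded, and embeddings preserve the bounds.

\subsection{Language}

As in \cite{CP20}, a \emph{signature} $\Sigma=(\F,\G)$ consists of two disjoint sets of connectives, the \emph{operators} and the \emph{dual operators}. Each coordinate of a connective is declared monotone or antitone. Some unary connectives may be declared \emph{regular}; the others are \emph{normal}, and $\Sigma$ is normal if all its connectives are. A connective is \emph{polyadic} if its arity is at least $2$.

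Formulas are built from variables by the members of $\F\cup\G\cup\{\wedge,\vee,\top,\bot\}$. We write an application of any of these as $h(\bar x;\bar y)$, with the antitone arguments $\bar x$ before the monotone arguments $\bar y$. Either list may be empty. Relations between lists are read coordinatewise. An occurrence of a variable is \emph{positive} if it lies within an even number of antitone arguments, and \emph{negative} otherwise. A formula is positive (negative) if all occurrences of variables in it are.

\begin{defi}
A signature is
\begin{enumerate}
\item \emph{monotone} if no connective has an antitone coordinate;
\item \emph{left-sided} if no $f\in\F$ has an antitone coordinate and every $g\in\G$ has at most one monotone coordinate;
\item \emph{tame} if it is monotone and at least one of $\F,\G$ contains no polyadic connective, and \emph{wild} otherwise.
\end{enumerate}
\end{defi}

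Reversing the lattice order exchanges $\F$ and $\G$. Up to this duality, every tame signature is left-sided.

\subsection{Lattice expansions and completeness}

A \emph{lattice expansion} (LE) is a lattice with an operation for each connective, subject to the following distribution laws. Each $f\in\F$ sends binary joins in a monotone coordinate, and binary meets in an antitone coordinate, to joins. Each $g\in\G$ sends binary meets in a monotone coordinate, and binary joins in an antitone coordinate, to meets. Normal connectives obey these laws also for empty joins and meets.

An LE is \emph{complete} (``quasi-perfect'' in \cite{CP20}) if its lattice is complete and the laws hold for all inhabited families. For normal connectives they then hold for all families. In a normal signature, the complete LEs are, up to isomorphism, the complex algebras of polarity-based frames \cite{CPRW,CPT}. We therefore call the following relation \emph{frame consequence}: $\Gamma\models\delta$ if the inequality $\delta$ is valid in every complete LE validating the set $\Gamma$.

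The \emph{logic} $L$ axiomatized by $\Gamma$ is the set of inequalities derivable from $\Gamma$ and the laws of LEs. Equivalently, it is the set of inequalities valid in all LEs validating $\Gamma$, which we call $L$-algebras. The logic is \emph{complete} if $\Gamma\models\delta$ implies $\delta\in L$. It is \emph{complex} if every $L$-algebra embeds into a complete $L$-algebra. A complex logic is \emph{strongly complete}: if every valuation in a complete $L$-algebra that satisfies a set $\Delta$ of inequalities satisfies $\delta$, then $\delta$ is derivable in $L$ from the hypotheses $\Delta$. To see this, embed the Lindenbaum--Tarski algebra of $\Delta$.

In a normal signature, an LE is \emph{residuated} if each operation has a residual or Galois adjoint in each coordinate. The expansion $L^*$ of $L$ by these connectives and their residuation rules is the logic of the residuated $L$-algebras \cite{CP20}. It is \emph{conservative} if every inequality of the original language which belongs to $L^*$ belongs to $L$.

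\subsection{Filter and ideal completions}

Filters and ideals are inhabited and may be improper. The ideals of a lattice $A$, ordered by inclusion, form a complete lattice $\Idl A$. Its filters, ordered by \emph{reverse} inclusion, form a complete lattice $\Filt A$, in which joins are intersections. For a monotone map $u\colon A_1\times\dots\times A_n\to B$ put
\[
\Idl u(\bar I)={\downarrow}\{u(\bar a)\mid \bar a\in\bar I\},\qquad
\Filt u(\bar k)={\uparrow}\{u(\bar a)\mid \bar a\in\bar k\}.
\]

\begin{defi}
A \emph{lifting} $T$ assigns to each lattice $A$ an embedding $\eta\colon A\to TA$, and to each monotone $u$ as above a monotone extension $Tu\colon TA_1\times\dots\times TA_n\to TB$. It must preserve projections, the operations $\wedge$ and $\vee$, composition, and the pointwise order of maps.
\end{defi}

Thus a lifting preserves every inequality between composites of monotone maps. Composites of liftings are liftings. The following facts are standard.

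\begin{lem}\label{lem:lift}
With the principal embeddings, $\Idl$ and $\Filt$ are liftings. If $u$ preserves binary joins in a coordinate, then $\Idl u$ preserves inhabited joins in it. Dually for $\Filt u$ and meets.
\end{lem}
\begin{proof}
Only composition needs comment. The ideal $\Idl u(\Idl v_1(\bar I),\dots,\Idl v_m(\bar I))$ is generated by the elements $u(v_1(\bar a_1),\dots,v_m(\bar a_m))$ with $\bar a_i\in\bar I$, and the $\bar a_i$ may be replaced by a common upper bound in $\bar I$. For the second claim, the binary law is an identity between monotone maps, and $\Idl u$ preserves directed unions by definition. The case of $\Filt$ is dual.
\end{proof}

\section{Acyclic and polarized inequalities}\label{sec:classes}

\begin{defi}\label{def:acyclic}
Fix a list of distinct variables $p_1,\dots,p_n$. Among the formulas in these variables, the \emph{antecedents} and \emph{consequents} are generated as follows.
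\begin{itemize}
\item[(A1)] Variables and negative formulas are antecedents.
\item[(A2)] Let $h$ be any connective, possibly a lattice connective, let $\bar\gamma$ be positive formulas, and let $\bar\alpha$ be antecedents. Then $h(\bar\gamma;\bar\alpha)$ is an antecedent provided that, for some $0\le r\le n$, only $p_1,\dots,p_r$ occur in $\bar\gamma$, and none of $p_1,\dots,p_r$ occurs positively in $\bar\alpha$.
\item[(C1)] Positive formulas are consequents.
\item[(C2)] The meet of two consequents is a consequent.
\item[(C3)] If $g\in\G$, $\bar\alpha$ are antecedents and $\bar\beta$ are consequents, then $g(\bar\alpha;\bar\beta)$ is a consequent.
\end{itemize}
An inequality $\alpha\le\beta$ is \emph{acyclic} if, for some listing of its variables, $\alpha$ is an antecedent and $\beta$ is a consequent.
\end{defi}

If $h$ has no antitone coordinate, the proviso in (A2) holds with $r=0$. So boxes, diamonds, meets and joins may be nested in any order.

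\begin{exa}\label{ex}
Every inequality built from connectives without antitone coordinates is acyclic. In particular, so are the McKinsey and modular laws. With ${\to}\in\G$ antitone in its first coordinate, and the listing $p,q,r$, the following are acyclic too:
\begin{gather*}
p\wedge(p\to q)\le q,\qquad q\le p\to(p\wedge q),\\
\Diamond(p\to q)\le\Box p\to\Diamond q,\qquad \Diamond p\to\Box q\le\Box(p\to q),\\
p\to(q\to r)\le(p\to q)\to(p\to r),\\
\Box\Diamond(p\to\Box\Diamond q)\le\Diamond\Box p\to\Diamond\Box q.
\end{gather*}
The first line defines Heyting algebras; with a fusion in place of $\wedge$ it gives the residuation laws of the Lambek calculus. The first two lines axiomatize the intuitionistic modal logic $\mathsf{IK}$. The third is Frege's law. The last is not inductive for any order type, since neither occurrence of $q$ lies on a good branch.
\end{exa}

We recall the inductive inequalities of order type $(1,\dots,1)$ from \cite{CP20}. Given $s\le t$, sign the root of $s$ with $+$ and that of $t$ with $-$, and propagate the signs, changing them at antitone coordinates. The \emph{Skeleton} nodes are $+\vee,-\wedge,+f,-g$, and the \emph{PIA} nodes are $+\wedge,-\vee,+g,-f$. A branch is \emph{good} if no Skeleton node on it lies below a PIA node. Two conditions are imposed, for some strict order $\Omega$ on the variables, on each branch ending in a leaf $+p$. First, the branch is good. Second, at each PIA node $+g$ or $-f$ on it, the variables in the other arguments are signed $-$ and are $\Omega$-below $p$.

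\begin{prop}
In a left-sided signature, every inductive inequality of order type $(1,\dots,1)$ is acyclic.
\end{prop}
\begin{proof}
List the variables along a linear extension of $\Omega$. We show by induction that a subformula $\varphi$ is an antecedent if it is signed $+$, and a consequent if it is signed $-$. If $\varphi$ is a variable or has no leaf $+p$, apply (A1) or (C1). So let $\varphi$ be compound and have such a leaf. By left-sidedness, the sign can change from $-$ to $+$ only at a Skeleton node $-g$.

If $\varphi$ is signed $-$, the branch to $+p$ meets such a node within $\varphi$. By goodness the root of $\varphi$ is $-\wedge$ or $-g$, and (C2) or (C3) applies. Let $\varphi=h(\bar\gamma;\bar\alpha)$ be signed $+$. If $\bar\gamma$ is empty, (A2) applies. Otherwise $h\in\G$, so $+h$ is a PIA node, and by goodness $\bar\gamma$ has no leaf signed $+$. Hence $\bar\gamma$ consists of positive formulas. Their variables precede all those occurring positively in $\bar\alpha$, so (A2) applies.
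\end{proof}

\begin{defi}
An inequality $s\le t$ is \emph{polarized} if each variable occurs either only positively in both $s$ and $t$, or only negatively in both.
\end{defi}

In a monotone signature every inequality is polarized. For an antitone $\neg$, the inequalities $\neg\neg p\le p$ and $\Box\neg\Box\neg p\le\neg\Box\neg\Box p$ are polarized, while $p\wedge\neg p\le\bot$ is not.

\section{Ideals of filters of a lattice expansion}\label{sec:pi}

Put $\Pi A=\Idl(\Filt A)$. The embedding of $A$ is $\eta a=\{k\mid a\in k\}$. We use $j,k,l$ for filters and $I,J$ for ideals of filters. Recall that $k\le l$ means $k\supseteq l$.

\begin{defi}
Let $h(\bar x;\bar y)$ be a map between lattices which is antitone in $\bar x$ and monotone in $\bar y$. Define
\begin{align*}
j\sqsubseteq h(\bar k;\bar l)\quad&\text{iff}\quad \forall\bar b\in\bar l\ \exists\bar a\in\bar k\ \ h(\bar a;\bar b)\in j,\\
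j\in\Pi h(\bar I;\bar J)\quad&\text{iff}\quad \forall\bar k\in\bar I\ \exists\bar l\in\bar J\ \ j\sqsubseteq h(\bar k;\bar l).
\end{align*}
\end{defi}

When $\bar x$ is empty, $\Pi h=\Idl(\Filt h)$. So $\Pi$ is a lifting on monotone maps, and the definition also gives the lattice operations of $\Pi A$.

Suppose $\bar y$ is a single coordinate in which $h$ preserves binary meets. Put
\[
h^\flat(\bar k,j)=\{b\mid \exists\bar a\in\bar k\ \ h(\bar a;b)\in j\}.
\]
This set is upward closed. If $\bar a$ and $\bar a'$ witness that $b$ and $b'$ belong to it, then $\bar a\wedge\bar a'$ is a witness for $b\wedge b'$. So it is a filter whenever it is inhabited. Since $j\sqsubseteq h(\bar k;l)$ says that $l\subseteq h^\flat(\bar k,j)$, we get
\begin{equation}\label{eq:flat}
j\in\Pi h(\bar I;J)\quad\text{iff}\quad h^\flat(\bar k,j)\in J\text{ for all }\bar k\in\bar I.
\end{equation}

\begin{lem}[Distribution lemma]\label{lem:dist}
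The map $\Pi h$ takes ideals as values, is antitone in $\bar I$ and monotone in $\bar J$, and extends $h$. Moreover:
\begin{enumerate}
\item if $\bar x$ is empty and $h$ preserves binary joins in $y_i$, then $\Pi h$ preserves inhabited joins in $J_i$;
\item if $\bar y$ is a single coordinate in which $h$ preserves binary meets, then $\Pi h$ preserves inhabited meets in it;
\item if $h$ sends binary joins in $x_i$ to meets, then $\Pi h$ sends inhabited joins in $I_i$ to meets.
\end{enumerate}
In each case, if $h$ obeys the law for the empty family then so does $\Pi h$.
\end{lem}
\begin{proof}
The relation $j\sqsubseteq h(\bar k;\bar l)$ persists when $j$ or $\bar k$ decreases or $\bar l$ increases, and it holds when $j$ is the improper filter. Suppose $j\sqsubseteq h(\bar k;\bar l)$ and $j'\sqsubseteq h(\bar k;\bar l')$. Taking the meet of two witnesses $\bar a,\bar a'\in\bar k$ shows $j\cap j'\sqsubseteq h(\bar k;\bar l\cap\bar l')$. Hence the values of $\Pi h$ are ideals. The claims of antitonicity and monotonicity are immediate.

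If $h(\bar a;\bar b)\in j$, then $\bar l={\uparrow}\bar b$ shows that $j\in\Pi h(\eta\bar a;\eta\bar b)$. Conversely, applying the latter to $\bar k={\uparrow}\bar a$ gives $\bar a'\ge\bar a$ with $h(\bar a';\bar b)\in j$, so $h(\bar a;\bar b)\in j$. Thus $\Pi h$ extends $h$.

Item 1, with its empty case, follows from Lemma \ref{lem:lift}. Item 2 follows from \eqref{eq:flat}, because meets of ideals are intersections. If $h(\bar x;\top)=\top$ then $h^\flat(\bar k,j)$ is always a filter, which gives the empty case.

For item 3, fix $j$, $\bar J$ and the filters $k_m\in I_m$ with $m\ne i$, and let
\[
S=\{k_i\mid \exists\bar l\in\bar J\ \ j\sqsubseteq h(\bar k;\bar l)\}.
\]
This set is downward closed. Let $k_i,k_i'\in S$, with witnesses $\bar l,\bar l'$. Given $\bar b\in\bar l\cap\bar l'$, take corresponding $\bar a,\bar a'$ with $h(\bar a;\bar b),h(\bar a';\bar b)\in j$. Put $c_i=a_i\vee a_i'\in k_i\cap k_i'$, and $c_m=a_m\wedge a_m'\in k_m$ for $m\neq i$. Then $h(\bar c;\bar b)\ge h(\bar a;\bar b)\wedge h(\bar a';\bar b)$, so $h(\bar c;\bar b)\in j$. Thus $S$ is closed under binary joins. It therefore contains the join of an inhabited family of ideals exactly when it contains each member, and item 3 follows. For the empty case, take $a_i=\bot$ in the improper filter.
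\end{proof}

\begin{cor}\label{cor:complete}
In a left-sided signature, every LE $A$ embeds into the complete LE $\Pi A$ whose operations are the maps $\Pi h$.
\end{cor}

\section{Preservation of acyclic inequalities}\label{sec:pres}

\begin{thm}\label{thm:acyclic}
Let the signature be left-sided. Every acyclic inequality valid in an LE $A$ is valid in $\Pi A$. Hence every logic axiomatized by acyclic inequalities is complex, and so strongly complete.
\end{thm}

We first deduce the theorem from two lemmas, which are proved afterwards. Fix the listing $p_1,\dots,p_n$ and a valuation $V=(I_1,\dots,I_n)$ in $\Pi A$. We write $\kappa=(k_1,\dots,k_n)\in V$ if $k_i\in I_i$ for all $i$, and $a=(a_1,\dots,a_n)\in\kappa$ if $a_i\in k_i$ for all $i$. Thus $\varphi(V)\in\Pi A$ and $\varphi(a)\in A$.

Let $\up k\in I$ mean ``for all $k\in I$ above some member of $I$'', and let $\dn a\in k$ mean ``for all $a\in k$ below some member of $k$''. Since ideals and filters are directed, these quantifiers have two properties.
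\begin{itemize}
\item[(Q1)] They are monotone, follow from the universal quantifier, and commute with finite conjunctions.
\item[(Q2)] If $\up k\in I\ P(k)$, then each member of $I$ lies below some $k\in I$ with $P(k)$. If $\dn a\in k\ P(a)$, then each member of $k$ lies above some $a\in k$ with $P(a)$.
\end{itemize}
Minimal valuations need not exist when branches are not good. Their place is taken by the iterated quantifier
\[
\Q\,[P(a)]\quad:\Longleftrightarrow\quad \up k_1\in I_1\cdots\up k_n\in I_n\ \ \dn a_n\in k_n\cdots\dn a_1\in k_1\ \ P(a).
\]
The filters are chosen along the dependency order, and their elements in the opposite order. The quantifier $\Q$ satisfies (Q1), and $\Q[P(a)]$ implies that $P(a)$ holds for some $a$.

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $\alpha\le\beta$ be acyclic and valid in $A$. For every filter $j$,
\[
j\in\alpha(V)\ \Longrightarrow\ \Q[\alpha(a)\in j]\ \Longrightarrow\ \Q[\beta(a)\in j]\ \Longrightarrow\ j\in\beta(V).
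\]
The outer implications are Lemmas \ref{lem:ante} and \ref{lem:conseq}, and the middle one holds because $\alpha(a)\le\beta(a)$. So $\alpha\le\beta$ is valid in $\Pi A$. Now apply Corollary \ref{cor:complete}.
\end{proof}

For a positive formula $\gamma$, let $\gamma[\kappa]$ be the filter ${\uparrow}\{\gamma(a)\mid a\in\kappa\}$.

\begin{lem}\label{lem:uniform}
Let $\kappa\in V$.
\begin{enumerate}
\item If $\gamma$ is positive, then $\gamma[\kappa]\in\gamma(V)$.
\item If $\nu$ is negative and $j\in\nu(V)$, then $\nu(a)\in j$ for some $a\in\kappa$, and hence for all smaller $a$.
\end{enumerate}
\end{lem}
\begin{proof}
By simultaneous induction. For a variable, $p_i[\kappa]=k_i\in I_i$.

Let $\gamma=h(\bar\nu;\bar\gamma')$, where $\bar\nu$ are negative and $\bar\gamma'$ positive. Let $\bar k'\in\bar\nu(V)$, and put $\bar l=\bar\gamma'[\kappa]\in\bar\gamma'(V)$. Given $\bar b\in\bar l$, a sufficiently small $a\in\kappa$ satisfies both $\bar\gamma'(a)\le\bar b$ and $\bar\nu(a)\in\bar k'$. Then $h(\bar\nu(a);\bar b)\ge\gamma(a)$. So $\gamma[\kappa]\sqsubseteq h(\bar k';\bar l)$, as required.

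Let $\nu=h(\bar\gamma;\bar\nu')$ and $j\in\nu(V)$. Since $\bar\gamma[\kappa]\in\bar\gamma(V)$, there are $\bar l\in\bar\nu'(V)$ with $j\sqsubseteq h(\bar\gamma[\kappa];\bar l)$. Take $c\in\kappa$ with $\bar\nu'(c)\in\bar l$. Then $h(\bar\gamma(d);\bar\nu'(c))\in j$ for some $d\in\kappa$, and so $\nu(c\wedge d)\in j$.
\end{proof}

\begin{lem}[Antecedent lemma]\label{lem:ante}
If $\alpha$ is an antecedent and $j\in\alpha(V)$, then $\Q[\alpha(a)\in j]$.
\end{lem}
\begin{proof}
By induction on $\alpha$, for all $j$. If $\alpha=p_i$, then $j\in I_i$, and every $k_i\ge j$ is a subset of $j$. If $\alpha$ is negative, apply Lemma \ref{lem:uniform}.2 to each $\kappa\in V$.

Let $\alpha=h(\bar\gamma;\bar\alpha')$, with $r$ as in (A2). Split $a=(a^0,a^1)$ after the first $r$ coordinates, and let $\kappa^0=(k_1,\dots,k_r)$. Write
\[
\Q=\ \up k_1\in I_1\cdots\up k_r\in I_r\ \ \Q'\ \ \Q_{\kappa^0}.
\]
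Here $\Q'$ is the block binding $k_{r+1},\dots,k_n$ and $a^1$, and $\Q_{\kappa^0}$ is $\dn a_r\in k_r\cdots\dn a_1\in k_1$. The block $\Q'$ does not depend on $\kappa^0$. We show that $\Q'\Q_{\kappa^0}[\alpha(a)\in j]$ for \emph{every} $\kappa^0\in(I_1,\dots,I_r)$, which suffices.

The formulas $\bar\gamma$ involve only $p_1,\dots,p_r$, so $\bar\gamma[\kappa^0]$ is defined, and it belongs to $\bar\gamma(V)$ by Lemma \ref{lem:uniform}.1. Hence there are $\bar l\in\bar\alpha'(V)$ with
\begin{equation}\label{eq:step}
j\sqsubseteq h(\bar\gamma[\kappa^0];\bar l).
\end{equation}
The induction hypothesis and (Q1) give $\Q[\bar\alpha'(a)\in\bar l]$. Applying (Q2) $r$ times, we find $\lambda\ge\kappa^0$ with $\Q'\Q_\lambda[\bar\alpha'(a)\in\bar l]$. As $\Q'$ is monotone, it remains to show, for each $a^1$, that
\[
\Q_\lambda[\bar\alpha'(a^0,a^1)\in\bar l]\quad\text{implies}\quad \Q_{\kappa^0}[\alpha(a^0,a^1)\in j].
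\]
The assumption gives $c\in\lambda\subseteq\kappa^0$ with $\bar\alpha'(c,a^1)\in\bar l$. By \eqref{eq:step}, there is $d\in\kappa^0$ with $h(\bar\gamma(d);\bar\alpha'(c,a^1))\in j$. Now $\bar\gamma$ is monotone in $a^0$, and by the proviso in (A2), $\bar\alpha'$ is antitone in $a^0$. So for every $a^0\le c\wedge d$,
\[
\alpha(a^0,a^1)\ \ge\ h(\bar\gamma(d);\bar\alpha'(c,a^1))\ \in\ j.
\]
Since $c\wedge d\in\kappa^0$, this proves the implication.
\end{proof}

\begin{lem}[Consequent lemma]\label{lem:conseq}
If $\beta$ is a consequent and $\Q[\beta(a)\in j]$, then $j\in\beta(V)$.
\end{lem}
\begin{proof}
By induction on $\beta$, for all $j$. Let $\beta$ be positive. By (Q2) there is $\kappa\in V$ such that each $a\in\kappa$ lies above some $a'$ with $\beta(a')\in j$. By monotonicity $\beta[\kappa]\subseteq j$, that is, $j\le\beta[\kappa]$. So $j\in\beta(V)$ by Lemma \ref{lem:uniform}.1. The case (C2) is immediate.

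In case (C3), $\beta$ is $g(\bar\alpha;\,)$ or $g(\bar\alpha;\beta')$, by left-sidedness. Let $\bar k'\in\bar\alpha(V)$. Lemma \ref{lem:ante} and (Q1) give
\[
\Q[\,\bar\alpha(a)\in\bar k'\text{ and }\beta(a)\in j\,].
\]
In the first case, any such $a$ witnesses $j\sqsubseteq g(\bar k';\,)$. In the second case we obtain $\Q[\beta'(a)\in g^\flat(\bar k',j)]$. So $g^\flat(\bar k',j)$ is inhabited, hence a filter, and it belongs to $\beta'(V)$ by the induction hypothesis. By \eqref{eq:flat}, $j\in\beta(V)$.
\end{proof}

\begin{cor}\label{cor:tame}
The following logics are complex.
\begin{enumerate}
\item Every logic in a tame signature.
\item Every extension by acyclic inequalities, in particular by implication-free ones, of $\mathsf{IK}$ or of the bounded full Lambek calculus with any number of boxes and diamonds.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:acyclic} with Example \ref{ex} and, for item 1, order duality.
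\end{proof}

For instance, $\mathsf{IK}$ with the McKinsey axiom is strongly complete for complete Heyting algebras with complete operators. The classical McKinsey logic is not strongly Kripke complete \cite{Wa}.

\section{Polarized inequalities and residuals}\label{sec:polar}

\begin{thm}\label{thm:polar}
Let $L$ be axiomatized by polarized inequalities.
\begin{enumerate}
\item If the signature has no polyadic connective, then $L$ is complex.
\item In any normal signature, every $L$-algebra embeds into a residuated $L$-algebra. Hence $L^*$ is conservative.
\end{enumerate}
\end{thm}

The proof uses a variant of the familiar twist product to make all operations monotone. Let $T$ be a lifting and let $A^\partial$ be the order dual of $A$. An operation $h(\bar x;\bar y)$ on $A$, antitone in $\bar x$ and monotone in $\bar y$, can be read as either of the monotone maps
\[
h^+\colon (A^\partial)^m\times A^n\to A,\qquad h^-\colon A^m\times(A^\partial)^n\to A^\partial.
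\]
On the lattice $A^T=TA\times(T(A^\partial))^\partial$ define
\[
h^T\big((\bar x,\bar x');(\bar y,\bar y')\big)=\big(Th^+(\bar x',\bar y),\ Th^-(\bar x,\bar y')\big).
\]

\begin{lem}\label{lem:twist}
For each LE $A$, the structure $A^T$ is an LE, $a\mapsto(\eta a,\eta a)$ embeds $A$ into it, and it validates every polarized inequality valid in $A$.
\end{lem}
\begin{proof}
The map is an embedding because $Th^\pm$ extends $h^\pm$. The lattice operations of $A^T$ are $\wedge^T$ and $\vee^T$. Let $\bar x$ occur only negatively and $\bar y$ only positively in $\varphi(\bar x;\bar y)$. Since $T$ preserves projections and composition, induction on $\varphi$ shows that its term function on $A^T$ is $(\varphi^A)^T$. In an antitone argument, the two lists of variables exchange roles. If $s\le t$ is polarized and valid in $A$, then $s^+\le t^+$ in $A$ and $t^-\le s^-$ in $A^\partial$. Both inequalities are preserved by $T$, so $s^T\le t^T$. Finally, the distribution laws are polarized, so $A^T$ is an LE.
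\end{proof}

Let $T_\infty$ be the direct limit of the chain of liftings
\[
A\to\Filt A\to\Idl\Filt A\to\Filt\Idl\Filt A\to\cdots.
\]
It is a lifting, since each defining condition involves only finitely many elements.

\begin{lem}\label{lem:adj}
If a monotone map $u(x,\bar y)$ preserves finite joins in $x$, then $T_\infty u$ has a right adjoint in $x$. Dually for finite meets and left adjoints.
\end{lem}
\begin{proof}
Fix parameters $\bar b$ and an element $z$ of the codomain. They all lie in some stage obtained by applying $\Idl$. At that stage the extension $w$ of $u$ preserves all joins in $x$, by Lemma \ref{lem:lift}. So there is $r$ such that $w(x,\bar b)\le z$ iff $x\le r$. This equivalence passes from any stage to the next:
\begin{align*}
\Idl w(I,{\downarrow}\bar b)\le{\downarrow}z&\iff w(x,\bar b)\le z\text{ for all }x\in I\iff I\le{\downarrow}r,\\
\Filt w(k,{\uparrow}\bar b)\le{\uparrow}z&\iff w(x,\bar b)\le z\text{ for some }x\in k\iff k\le{\uparrow}r.
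\end{align*}
Hence it holds in the limit. For meets, start from a stage obtained by applying $\Filt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $A$ be an $L$-algebra. By Lemma \ref{lem:twist}, it embeds into the $L$-algebra $A^T$. In a given coordinate of a connective $h$, one of $h^+,h^-$ preserves joins and the other preserves meets. With the other arguments fixed, $h^T$ is the product of $Th^+$ and $Th^-$, with the two inputs exchanged if the coordinate is antitone. So $h^T$ obeys its infinitary distribution law, or has an adjoint, as soon as both $Th^+$ and $Th^-$ do. For item 1 take $T=\Pi$ and use items 1 and 2 of Lemma \ref{lem:dist}. For item 2 take $T=T_\infty$ and use Lemma \ref{lem:adj}.
\end{proof}

\section{The dichotomy}\label{sec:dich}

From here on the meta-theory is classical. A \emph{BAO} is a Boolean algebra with finitely many unary operators preserving finite joins. We call it \emph{complete} if its lattice is complete and the operators preserve all joins. The next proposition is proved in Appendix \ref{app}.

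\begin{prop}[Simulation]\label{prop:sim}
Let $\Sigma$ be wild. From a finite set $\Theta$ of BAO equations one can compute a finite set $\Gamma$ of $\Sigma$-inequalities and a $\Sigma$-inequality $\delta$ such that:
\begin{enumerate}
\item if $\Theta$ has a nontrivial model, then $\delta$ is not derivable from $\Gamma$;
\item $\Gamma\models\delta$ iff $\Theta$ has no nontrivial complete model;
\item if $\Sigma$ is normal and not monotone, and some residuated LE validates $\Gamma$ and refutes $\delta$, then $\Theta$ has a nontrivial model whose operators have right adjoints.
\end{enumerate}
\end{prop}

We apply it to two kinds of equations. The first is a variant of van Benthem's example \cite{vB}, as analysed in \cite{HL}. For normal unary $\Diamond,E\in\F$ and $\Box\in\G$, all monotone, let $\Theta_0$ consist of
\[
\top\le E\top,\qquad E\Box q\le Eq,\qquad p\wedge\Box(p\vee q)\le(p\wedge\Box q)\vee\Diamond(p\wedge\Box q).
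\]
In a BAO we read $\Box$ as $\neg\Diamond\neg$. Let $B_0$ be the algebra of finite and cofinite subsets of $\omega$, with $\Diamond X=\{n\mid\exists m<n\ (m\in X)\}$. Put $EX=\omega$ for cofinite $X$, and $EX=\varnothing$ for finite $X$.

\begin{lem}\label{lem:vb}
The algebra $B_0$ validates $\Theta_0$. Suppose an LE validates $\Theta_0$ and has a largest element $s$ with $Es=\bot$. Then $\Box s\le s$, and if $s$ has a complement then the LE is trivial.
\end{lem}
\begin{proof}
In $B_0$, the set $\Box q$ is cofinite only if $q=\omega$, which gives the second inequality. If $n\in p\wedge\Box(p\vee q)$, then the least element of $p$ lies in $p\wedge\Box q$, which gives the third.

In the given LE, $E\Box s\le Es=\bot$, so $\Box s\le s$. If $p$ is a complement of $s$, then $p\wedge\Box s=\bot$ and $\Box(p\vee s)=\top$. The third inequality gives $p=\bot$. So $s=\top$ and $\top\le Es=\bot$.
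\end{proof}

The second is a standard use of Harel's theorem \cite{Harel}, which states that the following problem is $\Sigma^1_1$-complete: given a finite set $T$ of Wang tiles and $t_0\in T$, is there a tiling of $\omega\times\omega$ in which $t_0$ occurs infinitely often in the bottom row?

\begin{lem}\label{lem:tiles}
It is $\Sigma^1_1$-hard to decide whether a finite set of BAO equations has a nontrivial complete model.
\end{lem}
\begin{proof}
Use operators $X,Y,F,U$, a constant $\rho$, and a constant for each $t\in T$. Each constant is represented as the value at $1$ of a further operator. The equations say that $X$ and $Y$ commute with $\neg$ and with each other, and that the tiles partition $1$. They say that $t\wedge Xt'=0$ if $t'$ cannot stand to the right of $t$, and that $t\wedge Yt'=0$ if $t'$ cannot stand above $t$. Finally,
\[
U\rho=1,\qquad \rho\le X\rho,\qquad \rho\le Ft_0,\qquad Fp\le p\vee F(\neg p\wedge Xp).
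\]
A tiling as above gives a model on the power set of $\omega\times\omega$. There $X$ and $Y$ are the inverse images of the two shifts, $Fp=\bigcup_{k\ge0}X^kp$, $\rho$ is the bottom row, and $U$ sends nonempty sets to $1$.

Conversely, take a nontrivial complete model, so that $\rho\ne0$. The element $s=\bigvee_k X^kt_0$ satisfies $Xs\le s$, so $\rho\le Fs\le s$. Hence $\rho\le X^i\rho\le\bigvee_{k\ge i}X^kt_0$ for every $i$. We can therefore choose $k_1<k_2<\cdots$ such that all the meets $\rho\wedge X^{k_1}t_0\wedge\dots\wedge X^{k_m}t_0$ are nonzero. Take an ultrafilter containing them, and place at $(i,j)$ the tile $t$ for which $X^iY^jt$ belongs to it. This is a tiling of the required kind.
\end{proof}

\begin{thm}[Main]\label{thm:main}
For a signature $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is tame;
\item every $\Sigma$-logic is complex;
\item every finitely axiomatized $\Sigma$-logic is complete.
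\end{enumerate}
For finite $\Sigma$, frame consequence from finite sets is recursively enumerable if $\Sigma$ is tame, and $\Pi^1_1$-hard if $\Sigma$ is wild.
\end{thm}
\begin{proof}
Corollary \ref{cor:tame} gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. In the tame case, frame consequence thus coincides with derivability. Let $\Sigma$ be wild. In a complete BAO there is a largest $s$ with $Es=\bot$. So by Lemma \ref{lem:vb}, $\Theta_0$ has a nontrivial model but no nontrivial complete one. Proposition \ref{prop:sim} now gives a finitely axiomatized incomplete logic. Hardness follows from Lemma \ref{lem:tiles} and Proposition \ref{prop:sim}.2.
\end{proof}

\begin{thm}\label{thm:cons}
For a normal signature $\Sigma$, the expansion $L^*$ is conservative for every $\Sigma$-logic $L$ iff $\Sigma$ is monotone. If $\Sigma$ is not monotone, there is a finitely axiomatized counterexample.
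\end{thm}
\begin{proof}
If $\Sigma$ is monotone, all inequalities are polarized and Theorem \ref{thm:polar} applies. Otherwise apply Proposition \ref{prop:sim} to $\Theta_0$, and let $L$ be axiomatized by $\Gamma$. By Lemma \ref{lem:vb}, item 1 gives $\delta\notin L$ and item 3 gives $\delta\in L^*$.
\end{proof}

Theorem \ref{thm:main} shows that left-sidedness cannot be omitted from Theorem \ref{thm:acyclic}, since in a wild monotone signature every inequality is acyclic. Nor can the dependency order or the order type be omitted. L\"ob's inequality $\Box(\Box p\to p)\le\Box p$ violates only the proviso in (A2), and $(p\to\bot)\to\bot\le p$ is inductive for the opposite order type.

\begin{prop}\label{prop:sharp}
In the left-sided signature $(\{\Diamond,E\},\{\Box,\to\})$ there is a finite set of acyclic inequalities with the following property. Adding either of the two inequalities just mentioned gives a logic which has a nontrivial algebra but no nontrivial complete algebra.
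\end{prop}
\begin{proof}
Take $\Theta_0$ and the two Heyting axioms of Example \ref{ex}. The algebra $B_0$ is Boolean, and it validates L\"ob's inequality by induction on $\omega$. In a complete algebra let $s$ be the largest element with $Es=\bot$, so that $\Box s\le s$. L\"ob's inequality gives $\top=\Box(\Box s\to s)\le\Box s\le s$, whence $\top\le Es=\bot$. The double negation law makes $s$ complemented, and Lemma \ref{lem:vb} applies.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{Canonicity and completeness.} In left-sided signatures, good branches are needed for canonicity but not for strong completeness. Theorem \ref{thm:acyclic} does not subsume the theorem of \cite{CP20}, which covers all signatures and order types. Proposition \ref{prop:sharp} shows that the two cannot be merged: a logic whose axioms are each either inductive or acyclic may be incomplete.

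\paragraph{About the semantics.} The complete LEs used here are the semantics of the constructive theory, and they need not be perfect. We make no claim of completeness for reduced polarities or, in the distributive case, for Kripke frames. Nor does the method produce first-order correspondents.

\paragraph{Further directions.} Two questions remain. The first is to characterize syntactically the varieties closed under $\Pi$. The second is whether Theorem \ref{thm:polar}.1 holds with perfect lattices when $\wedge$ and $\vee$ do not occur in the axioms.

\begin{thebibliography}{99}
\bibitem{BH} K.~A. Baker and A.~W. Hales. From a lattice to its ideal lattice. \emph{Algebra Universalis} 4, 1974.
\bibitem{vB} J.~van Benthem. Syntactic aspects of modal incompleteness theorems. \emph{Theoria} 45, 1979.
\bibitem{BDGM} N.~Bezhanishvili, A.~Dmitrieva, J.~de Groot and T.~Moraschini. Positive modal logic beyond distributivity. \emph{Ann. Pure Appl. Logic} 175, 2024. arXiv:2204.13401.
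\bibitem{CGT} A.~Ciabattoni, N.~Galatos and K.~Terui. Algebraic proof theory for substructural logics: cut-elimination and completions. \emph{Ann. Pure Appl. Logic} 163, 2012.
\bibitem{CP19} W.~Conradie and A.~Palmigiano. Algorithmic correspondence and canonicity for non-distributive logics. \emph{Ann. Pure Appl. Logic} 170, 2019.
\bibitem{CP20} W.~Conradie and A.~Palmigiano. Constructive canonicity of inductive inequalities. \emph{Log. Methods Comput. Sci.} 16(3), 2020. arXiv:1603.08341.
\bibitem{CPRW} W.~Conradie, A.~Palmigiano, C.~Robinson and N.~Wijnberg. Non-distributive logics: from semantics to meaning. arXiv:2002.04257.
\bibitem{CPT} W.~Conradie, A.~Palmigiano and A.~Tzimoulis. Goldblatt--Thomason for LE-logics. arXiv:1809.08225.
\bibitem{GP} M.~Gehrke and H.~A. Priestley. Canonical extensions and completions of posets and lattices. \emph{Rep. Math. Logic} 43, 2008.
\bibitem{GM} S.~Ghilardi and G.~Meloni. Constructive canonicity in non-classical logics. \emph{Ann. Pure Appl. Logic} 86, 1997.
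\bibitem{Go} R.~Goldblatt. The McKinsey axiom is not canonical. \emph{J. Symbolic Logic} 56, 1991.
\bibitem{GMPTZ} G.~Greco, M.~Ma, A.~Palmigiano, A.~Tzimoulis and Z.~Zhao. Unified correspondence as a proof-theoretic tool. \emph{J. Logic Comput.} 28, 2018.
\bibitem{Ha} J.~Harding. Canonical completions of lattices and ortholattices. \emph{Tatra Mt. Math. Publ.} 15, 1998.
\bibitem{Harel} D.~Harel. Recurring dominoes: making the highly undecidable highly understandable. \emph{Ann. Discrete Math.} 24, 1985.
\bibitem{HL} W.~H. Holliday and T.~Litak. Complete additivity and modal incompleteness. \emph{Rev. Symb. Log.} 12, 2019. arXiv:1809.07542.
\bibitem{Pi} A.~M. Pitts. Amalgamation and interpolation in the category of Heyting algebras. \emph{J. Pure Appl. Algebra} 29, 1983.
\bibitem{Th} S.~K. Thomason. Reduction of second-order logic to modal logic. \emph{Z. Math. Logik Grundlagen Math.} 21, 1975.
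\bibitem{Wa} X.~Wang. The McKinsey axiom is not compact. \emph{J. Symbolic Logic} 57, 1992.
\end{thebibliography}

\appendix
\section{Appendix: proof of Proposition \ref{prop:sim}}\label{app}

Let $\Theta$ involve the operators $\Diamond_1,\dots,\Diamond_n$. In each of the two cases below, a nontrivial model $B$ of $\Theta$ is turned into an LE $A$ which validates $\Gamma$, refutes $\delta$, and is complete if $B$ is. This gives item 1 and one direction of item 2. We then recover a model of $\Theta$ from a suitable LE $D$ validating $\Gamma$ and refuting $\delta$.

Connectives not mentioned are interpreted in $A$ as the constant $\bot$ if they are in $\F$, and as the constant $\top$ if they are in $\G$. An equation counts as two inequalities. If $l\le u$ are terms, an axiom imposed ``for $x\in[l,u]$'' is obtained by substituting $(x\vee l)\wedge u$ for $x$.

\subsection{A polyadic operator and a polyadic dual operator}

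Let $\Sigma$ be monotone, with $f\in\F$ and $g\in\G$ polyadic. Write $f(x,y)$ for $f(x,y,\top,\dots,\top)$, and $g(x,y)$ for $g(x,y,\bot,\dots,\bot)$.

\paragraph{The algebra.} Add to $B$ the operator $\Diamond_0$ sending every nonzero element to $1$. On the Boolean algebra $A=B\times\{0,1\}^{n+1}$, with elements $(a;s_0,\dots,s_n)$, put
\[
f\big((a;\bar s),(b;\bar t)\big)=\Big((a\wedge b)\vee\bigvee_{i=0}^n(\Diamond_ia\wedge t_i);\ 0,\ s_0\wedge t_0,\ \dots,\ s_{n-1}\wedge t_{n-1}\Big)
\]
and $g(x,y)=\neg f(\neg x,\neg y)$. Further arguments are attached to $f$ by meets and to $g$ by joins. This is an LE, and it is complete if $B$ is.

\paragraph{The terms.} Define closed terms by $e_0=\top$, $e_{i+1}=f(e_i,e_i)$ and $e_0'=\bot$, $e_{i+1}'=g(e_i',e_i')$. In $A$ we have $e_i=(1;0,\dots,0,1,\dots,1)$ with $i$ zeros, for $i\le n+1$, and $e_i'=\neg e_i$. Put $c=e_{n+1}$, $d=e'_{n+1}$ and, for $0\le i\le n$,
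\[
\Diamond_ix=f(x,\,e_i\wedge e_{i+1}'),\qquad \Box_ix=c\wedge g(x\vee d,\,e_i'\vee e_{i+1}).
\]
The interval $[\bot,c]$ of $A$ is a copy of $B$, on which these terms compute $\Diamond_i$ and its dual.

\paragraph{The axioms.} Write each equation of $\Theta$ as $\tau(\bar p,\neg\bar p)=1$, with $\tau$ built from $0,1,\wedge,\vee,\Diamond_i,\Box_i$. Let $\Gamma$ consist of distributivity, $c\wedge d=\bot$, $c\vee d=\top$, and the following axioms for variables in $[\bot,c]$, where $1$ is read as $c$:
\begin{gather}
x\wedge y=f(x,y),\qquad x\vee y=c\wedge g(x\vee d,y\vee d),\label{eq:a}\\
\Diamond_ix\le c,\qquad \Box_ic=c,\label{eq:b}\\
\Diamond_ix\wedge\Box_iy\le\Diamond_i(x\wedge y),\qquad \Box_i(x\vee y)\le\Diamond_ix\vee\Box_iy,\label{eq:c}\\
\Box_0\textstyle\bigwedge_j(x_j\vee y_j)\le\tau(\bar x,\bar y).\label{eq:d}
\end{gather}
These hold in $A$. For \eqref{eq:d}, the left-hand side is $\bot$ unless each $y_j$ lies above the complement of $x_j$ in $[\bot,c]$, and $\tau$ is monotone. Let $\delta$ be $c\le\bot$, which fails in $A$.

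\paragraph{Recovering a BAO.} Let $D$ be complete, and let $M=[\bot,c]$. The map $x\mapsto x\vee d$ is an order isomorphism of $M$ onto $[d,\top]$, so it preserves inhabited meets. By \eqref{eq:a}, in $M$ binary meets distribute over all joins, and binary joins over all meets. Let $Z$ be the Boolean algebra of complemented elements of $M$, and write $x'$ for complements. For inhabited $S\subseteq Z$, the two distributive laws show that $\bigwedge_{x\in S}x'$ is a complement of $\bigvee S$. So $Z$ is closed under the joins of $D$. By \eqref{eq:b} and \eqref{eq:c}, $\Box_ix'$ is a complement of $\Diamond_ix$ for $x\in Z$. Hence $Z$ is a complete BAO, in which $\Box_i$ is the dual of $\Diamond_i$. It satisfies $\Theta$ by \eqref{eq:d}, and it is nontrivial because $\delta$ fails.

\subsection{An antitone coordinate}

By order duality we may assume that some $g\in\G$ has an antitone coordinate. Write $\rhd x$ for $g(x,\top,\dots,\top;\bot,\dots,\bot)$. The closed terms in $\rhd$ form a chain, so we locate the copies of $B$ by means of a parameter $z$.

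\paragraph{The algebra.} Let $m=2n+3$; indices range over $\mathbb Z/m$. For $k\ne\pm1$ define $\varphi_k\colon B\to B$ by $\varphi_{i+1}=\Diamond_i$ for $1\le i\le n$, and $\varphi_k=\mathrm{id}$ for $k=0,-2,\dots,-(n+1)$. Let $B_*$ be $B$ with a new least element $*$. Put $|*|=0$, and $|b|=b$ for $b\in B$. On $A=(B_*)^m$ define
\[
(\rhd x)_j=\begin{cases}*&\text{if }x_{j+1}\ne*,\\[2pt] \neg\bigvee_{k\ne\pm1}\varphi_k|x_{j+k}|&\text{if }x_{j+1}=*.\end{cases}
\]
This operation sends finite joins to meets, and all joins to meets if $B$ is complete. Also $\rhd\top=\bot$. Put $g(\bar x;\bar y)=\bigvee_i\rhd x_i\vee\bigvee_iy_i$. Since $A$ is distributive, it is an LE. If $B$ is complete, then binary joins distribute over all meets in $A$, so $A$ is a complete LE. Cyclic shifts of the coordinates are automorphisms of $A$.

Let $[b]_j$ have the value $b\in B$ at $j$ and $*$ elsewhere. The \emph{support} of $x$ is the set of $j$ with $x_j\ne*$. For even $k$, an index $j$ is in the support of $\rhd^kx$ iff $j+k$ is in the support of $x$. For odd $k$, it is in the support of $\rhd^kx$ iff $j+k$ is not in the support of $x$.

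\paragraph{The terms.} Let
\[
\sigma(x)=x\wedge\bigwedge\{\rhd^kx\mid k\text{ odd},\ 0<k<2m,\ k\ne m\}.
\]
These $k$ represent all nonzero residues modulo $m$. So $\sigma(x)$ has the same support as $x$ if that support is a singleton, and $\sigma(x)=\bot$ otherwise. For each $j$ choose an even $k_j\ge0$ with $k_j\equiv-j\pmod m$, and define terms in $z$ by
\begin{gather*}
w_j=\sigma(\rhd^{k_j}z),\qquad l_j=w_j\wedge\rhd w_j,\\
v_j=\bigwedge_{i\ne j+1}\rhd l_i,\qquad u_j=v_j\wedge\rhd v_{j-1},\qquad N_jx=u_j\wedge\rhd x.
\end{gather*}
We compute them in $A$. If the support of $z$ is not a singleton, then $l_j=\bot$, $v_j=\top$ and $u_j=N_jx=\bot$.

Otherwise we may assume, after a shift, that the support is $\{0\}$. Then $w_j=[b]_j$ for some $b$, and $(\rhd w_j)_j=\neg b$, so $l_j=[0]_j$. The element $\rhd l_i$ is $*$ at $i-1$ and $1$ elsewhere, so $v_j=[1]_j$. The $j$th coordinate of $\rhd x$ does not depend on $x_{j-1}$, so $u_j=[1]_j$. Consequently
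\begin{equation}\label{eq:N}
N_j[b]_{j+k}=[\neg\varphi_kb]_j\qquad(k\ne\pm1).
\end{equation}

\paragraph{The axioms.} Let $M_j=[l_j,u_j]$. For $1\le i\le n$ and $j=-(i+1)$, let $\Diamond_ix$ be the term $N_0N_0N_jN_jx$. By \eqref{eq:N} it sends $[b]_0$ to $[\Diamond_ib]_0$. Let $\Gamma$ say that:
\begin{itemize}
\item the lattice is distributive, and $l_j\le u_j$ for all $j$;
\item for $k\ne\pm1$, $N_j$ maps $M_{j+k}$ into $M_j$, and $N_jl_{j+k}=u_j$;
\item for $x\in M_j$, the element $N_jx$ is a complement of $x$ in $M_j$;
\item $M_0$, with complement $N_0$ and operators $\Diamond_i$, satisfies $\Theta$.
\end{itemize}
These axioms hold in $A$: by \eqref{eq:N} if the support of $z$ is a singleton, and because every $M_j$ is $\{\bot\}$ if it is not. Let $\delta$ be $u_0\le l_0$, which fails in $A$ at $z=[1]_0$.

\paragraph{Recovering a BAO.} Let $D$ be complete or residuated, and fix $z$ refuting $\delta$. Every $M_j$ is a Boolean algebra, and $M_0$ is nontrivial. Let $k\ne\pm1$ and $y\in M_j$. The set of $x\in M_{j+k}$ with $y\le\rhd x$ contains $l_{j+k}$, and it has a largest element. If $D$ is complete, this is the join of the set. If $D$ is residuated, it is $u_{j+k}\wedge{\blacktriangleright}y$, where $\blacktriangleright$ is the Galois adjoint of $\rhd$.

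For $x\in M_{j+k}$ and $y\in M_j$ we have $N_jN_jx\le y$ iff $N_jy\le\rhd x$. So $N_jN_j\colon M_{j+k}\to M_j$ has a right adjoint. Each $\Diamond_i$ is a composite of two such maps, and therefore has a right adjoint on $M_0$. Thus $M_0$ is a nontrivial model of $\Theta$ whose operators have right adjoints. If $D$ is complete, so is $M_0$. This proves items 2 and 3. \qed

\end{document}
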